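\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{emf}[thm]{}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\A{{\mathcal A}}

\begin{document}
\title[Essential Self-tangencies of Curves on Surfaces]
{Essential Self-tangencies of Curves on Surfaces:\\
Undecidability and Incompleteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A direct self-tangency of a curve is called essential if it cuts the tangent
lift of the curve into loops that are not both contractible. We prove that on
every surface with infinite fundamental group no algorithm decides whether two
curves can be connected without essential self-tangencies. When they can, the
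number of inessential ones that may be needed exceeds every computable bound.
Already in the plane this number can be exponential, and the invariants of
finite order do not solve the classification problem.
\end{abstract}

\maketitle

All surfaces below are smooth and connected. A boundary is allowed, and curves
stay away from it.

\section{Introduction}

In a generic regular homotopy a curve on a surface $F$ passes through triple
points, inverse self-tangencies and direct self-tangencies.
V.~Arnold~\cite{Arnold} counted these events for plane curves by three
invariants, of which $J^+$ counts the direct self-tangencies.
V.~Tchernov~\cite{Tchernov}, and independently A.~Inshakov, divided the direct
self-tangency stratum into parts, according to the homotopy classes of the two
loops in the spherical tangent bundle $STF$, and found all invariants with a
constant jump on each part. The purpose of such invariants is to tell which
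parts must be crossed on the way from one curve to another, and how many times.

We ask how far this purpose can be achieved, by these or by any other
invariants. One part of the stratum is distinguished on every surface, namely
the part where both loops are contractible. We allow it, together with triple
points and inverse self-tangencies, and forbid all the other parts.

The neighboring problems have good answers. If nothing is forbidden, regularly
homotopic plane curves with $n$ double points are $O(n^2)$ moves
apart~\cite{Nowik}. Doodles, for which triple points are forbidden, have unique
minimal forms~\cite{Khovanov} and are classified by invariants of finite
order~\cite{Merkov}. Our problem is a periodic form of Milnor's link
homotopy~\cite{Milnor}, which is decidable for links in $\R^3$~\cite{HL} and is
detected by finite order invariants for string links~\cite{BarNatan}.

We show that none of this persists. If $\pi_1(F)$ is infinite, the problem is
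undecidable, and the number of crossings of the allowed part has no computable
bound. In the plane this number can be exponential, and we construct two
inequivalent plane curves that no finite order invariant of the problem
distinguishes, whatever its group of values.

The proofs turn a finite automaton into a knot in $STF$ whose Milnor invariants
in the universal covering enumerate the self-avoiding walks of the automaton.
The knot is assembled from pieces of Milnor's chain~\cite{Milnor}. That
self-avoiding walks can compute is known from snake tiling
problems~\cite{AKKRS,AB}. Our manipulations with braids are a form of the
clasper calculus~\cite{Habiro,FY}. Linking and Milnor invariants in coverings
were studied, for other purposes, in~\cite{Schneiderman,KWY,Stees}.

We do not settle the problem in which the whole direct self-tangency stratum is
forbidden, nor the completeness of Vassiliev invariants for knots up to isotopy.
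We also do not know whether our problem is decidable in the plane.

\section{Parts of the Direct Self-tangency Stratum}

\subsection{Curves and their lifts.}
A {\em curve\/} is an immersion $\xi$ of the oriented circle into $F$. It is
{\em generic\/} if all its multiple points are transversal double points. The
direction of the velocity defines the {\em lift\/} $\vec\xi:S^1\to STF$. Double
points of $\vec\xi$ are the same as direct self-tangencies of $\xi$. We work in
the component $\mathcal C_0$ of the space of curves on which $\vec\xi$ is
contractible. In the plane it consists of the curves of index zero.

\begin{defin}[of equivalence of curves]
A direct self-tangency is {\em inessential\/} if both loops into which it cuts
$\vec\xi$ are contractible in $STF$, and {\em essential\/} otherwise. A generic
regular homotopy without essential direct self-tangencies is {\em admissible}.
Generic curves of $\mathcal C_0$ are {\em equivalent\/} if an admissible
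homotopy connects them.
\end{defin}

In the terminology of~\cite{Tchernov} the inessential self-tangencies form one
$T^+$-equivalence class.

\subsection{Invariants of finite order.}
\begin{defin}
An {\em invariant\/} is a function on the equivalence classes with values in an
Abelian group. It has {\em order at most $d$\/} if its alternating sum over the
$2^{d+1}$ resolutions of any curve with $d+1$ ordinary direct self-tangencies,
and no other degeneracy, is zero.
\end{defin}

The invariants $\overline{J^+}$ of~\cite{Tchernov} whose jump on the inessential
part is zero have order at most one.

\section{Curves without Essential Self-tangencies}

\subsection{The classification problem.}
\begin{thm}\label{undecidable}
Let $\pi_1(F)$ be infinite. There is no algorithm that decides whether two
generic curves of $\mathcal C_0$ are equivalent. This holds already for curves
given by diagrams in a fixed annulus in $F$.
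\end{thm}

In particular, the least number of essential self-tangencies in a regular
homotopy between two curves is not computable.

\begin{thm}\label{incomplete}
Let $F$ be the plane, or any surface other than $S^2$ and $\R P^2$. There are
two inequivalent generic curves in $\mathcal C_0$ on which every invariant of
finite order takes equal values.
\end{thm}

\subsection{The number of inessential self-tangencies.}
For equivalent curves let $N(\xi_0,\xi_1)$ be the least number of direct
self-tangencies in an admissible homotopy between them.

\begin{thm}\label{number}
\begin{description}
\item[\textrm{I}] Let $\pi_1(F)$ be infinite. For every computable function $f$
there are $n$ and equivalent curves $\xi_0,\xi_1$ with at most $n$ double points
such that $N(\xi_0,\xi_1)>f(n)$.
\item[\textrm{II}] There is $c>0$ such that for every large $n$ there are
equivalent plane curves $\xi_0,\xi_1$ with at most $n$ double points and
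$N(\xi_0,\xi_1)\geq 2^{cn}$.
\end{description}
\end{thm}

The three theorems are proved in Section~\ref{pfmain}.

\subsection{Interpretation in terms of knots.}
From now until Section~\ref{pfmain}, $F$ is $\R^2$ or $\R^2\setminus\{0\}$. Put
$M=STF=F\times S^1$ and $\pi=\pi_1(M)$. Thus $\pi$ is $\Z$ or $\Z^2$, and the
universal covering of $M$ is $\R^3$.

All knots in $M$ are oriented and contractible. The preimage of a knot in $\R^3$
is a locally finite link. We number its components by the elements of $\pi$,
compatibly with the deck transformations, and call these numbers {\em labels}.
A crossing change is {\em inessential\/} if its loops are contractible. Such a
change lifts to exactly one self-crossing change of each component. Knots are
{\em equivalent\/} if isotopies and inessential crossing changes connect them.

\begin{prop}\label{curvesknots}
The mapping $\xi\mapsto\vec\xi$ induces a bijection between the equivalence
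classes of curves and of knots. A curve $r(K)$ in the class corresponding to a
knot $K$ can be constructed algorithmically. If $w$ is an invariant of curves of
order at most $d$, then $w\circ r$ is a Vassiliev invariant of order at most $d$.
\end{prop}

The proof is in Section~\ref{pfcurves}.

\begin{remarks}
That every knot in $ST\R^2$ is isotopic to a lift was shown in~\cite{CGM}. What
we need in addition is that the curve is unique up to equivalence.

The Proposition turns Theorems~\ref{undecidable} and~\ref{incomplete} into
statements about knots in the thickened torus and in the solid torus,
respectively.
\end{remarks}

\section{The Knots of an Automaton}

\subsection{Automata and their runs.}
Let $\chi:\pi\to\Z/3$ be the first coordinate modulo $3$.

\begin{defin}
An {\em automaton\/} $\A$ is a finite directed graph without loops and multiple
edges, with the following data. Its vertices are called {\em states}. There is
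an {\em initial\/} state $\iota$ with no incoming edges. Some of the other states
with no outgoing edges are declared {\em final}. Nonzero elements $d(q)\in\pi$,
one for each state $q$, and an element $d_\infty\in\pi$ are given, and
\[
\chi(d(\iota))=1,\qquad \chi(d(q))=0\quad(q\neq\iota),\qquad \chi(d_\infty)=-1.
\]

A {\em run\/} of length $m$ is a path $\iota=q_1\to\dots\to q_m$. Its {\em
sites\/} are $v_0=0$ and the {\em inner sites\/} $v_i=v_{i-1}+d(q_i)$,
$1\leq i\leq m$. The run is {\em simple\/} if the inner sites are distinct. It
is {\em complete\/} if $q_m$ is final, and then it has one more site, its {\em
end\/} $v_{m+1}=v_m+d_\infty$.
\end{defin}

Inner sites have $\chi=1$, while $v_0$ and the end have $\chi=0$.

\begin{defin}\label{type}
Let $T\geq1$ and $e\in\pi$. An automaton has {\em type $(T,e)$\/} if:

a) It has finitely many simple runs, and exactly $2^T$ of them are complete.

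b) These $2^T$ runs have end $e$ and the same even length.

c) There are a set $X\subset\pi$ and distinct elements $a_1,b_1,\dots,a_T,b_T$
outside $X$ such that the sets of inner sites of these runs are all the sets
$X\cup\{z_1,\dots,z_T\}$ with $z_j\in\{a_j,b_j\}$.

We then put $S=X\cup\{a_1,b_1,\dots,a_T,b_T\}$.
\end{defin}

\subsection{Construction of the knots.}\label{construction}
A {\em box\/} for a knot is a cylinder $D^2\times[0,1]\subset M$ that meets the
knot in a pure braid. The strands may be oriented either way. A lift of the box
to $\R^3$ gives labels to its strands, and these do not depend on the braid in
the box. In a product of braids the first factor is the lower one.

A {\em bundle\/} is a strand or a pair of neighboring strands. Given two bundles
and an arc joining them in $D^2$, their {\em clasp\/} is the braid in which they
make one full turn around each other near the arc, each bundle staying
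untwisted. All clasps have the same handedness.

Take a small disc in $M$. For each state $q$ attach to it a band that goes out,
becomes narrower, folds over, and returns in front of itself to end freely near
its beginning. We get an embedded disc $D$. The four edges of the folded band
form the {\em cable\/} $c_q$, which we view as going up to the fold. Number its
strands $1,2,3,4$ from left to right. At the top, caps join $1$ to $2$ and $3$ to
$4$. At the bottom, $2$ is joined to $3$. We call $\{1,2\}$ the {\em left
pair\/} and $\{2,3\}$ the {\em inner pair}. Orient $\partial D$ so that the
strands $1$ go up.

Put a small box $B_q$ on $c_q$ just below the caps, and a box $B_*$ near the
bottom of $c_\iota$. For every edge $p\to q$ pull a piece of $c_q$ lying below
$B_q$ into $B_p$ by an ambient isotopy. In the same way pull a strand from the
boundary of the small disc into $B_*$, and one into $B_q$ for each final $q$. All
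these pieces pass upward through the boxes. Choose the paths of pulling so that
the following holds.

\begin{emf}\label{labels}{\em Labels.\/}
If $c_p$ has label $v$ in a lift of $B_p$, then each $c_q$ with $p\to q$ has
label $v+d(q)$ there. For final $p$ the single strand has label $v+d_\infty$. If
the single strand has label $v$ in a lift of $B_*$, then $c_\iota$ has label
$v+d(\iota)$ there.
\end{emf}

Let $\tau_p$ be the product of the clasps of the inner pair of $c_p$ with the
left pairs of all $c_q$, $p\to q$. For final $p$ let it be the clasp of the inner
pair with the single strand. The arcs of all clasps approach the cables from the
front and do not pass between the strands of a cable.

The knot $K_0(\A)$ is obtained from $\partial D$ by putting $\tau_p$ into $B_p$
for every $p$. The knot $K_1(\A)$ is obtained by also putting into $B_*$ the
clasp of the single strand with the left pair of $c_\iota$. We call this clasp
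and its lifts {\em starting clasps}.

\subsection{Properties of the knots.}
\begin{prop}\label{push}
Suppose that every complete simple run of $\A$ has end $0$. Then $K_0(\A)$ and
$K_1(\A)$ are not distinguished by any Vassiliev invariant that is constant on
equivalence classes. If in addition $\A$ has finitely many simple runs, the two
knots are equivalent.
\end{prop}

\begin{prop}\label{detect}
Let $\A$ have type $(T,e)$.
\begin{description}
\item[\textrm{I}] If $e\neq0$ and $e+d(\iota)\notin S$, then $K_0(\A)$ and
$K_1(\A)$ are not equivalent.
\item[\textrm{II}] If $e=0$, then at least $2^{T-1}$ inessential crossing
changes are needed to connect them.
\end{description}
\end{prop}

For $\pi=\Z$ let $\A_\infty$ be the automaton with states $\iota,p,q$, edges
$\iota\to p$, $p\to q$, $q\to p$, no final states, and $d(\iota)=1$,
$d(p)=d(q)=3$, $d_\infty=-1$.

\begin{prop}\label{infinite}
The knots $K_0(\A_\infty)$ and $K_1(\A_\infty)$ are not equivalent.
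\end{prop}

These statements are proved in Sections~\ref{pfpush}, \ref{pfdetect}
and~\ref{pfinfinite}.

\section{Proofs}

\subsection{Proof of Theorems~\ref{undecidable}, \ref{incomplete}
and~\ref{number}}\label{pfmain}

\begin{emf}{\em Reduction to the plane and the annulus.\/}
If $\pi_1(F)$ is infinite, $F$ contains a compact annulus whose fundamental group
injects. Let $U$ be its interior. For Theorem~\ref{incomplete} let $U$ be the
interior of a disc instead. The covering of the interior of $F$ with group
$\pi_1(U)$ contains a copy of $U$. It is diffeomorphic to $U$ by a diffeomorphism
that fixes any given compact subset of this copy. An admissible homotopy in $F$
that starts in $U$ lifts to an admissible homotopy in the covering, with no more
direct self-tangencies.

The lifted homotopy may end at another lift of the second curve. This causes no
difficulty, for the following reason. The proofs of Propositions~\ref{detect}
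and~\ref{infinite} use only the induced homotopy, in $\R^3$, of the link formed
by the components with labels in $\pi=\pi_1(STU)$. The universal covering of
$STF$ over the interior of $F$ is also $\R^3$, and $\pi$ injects into its deck
group. An admissible homotopy in $F$ carries this link for the first curve to a
deck translate of the link for the second. Each direct self-tangency gives one
self-crossing change of each component. So the conclusions of these two
Propositions hold for homotopies in $F$.

Admissible homotopies in $U$ are admissible in $F$, and finite order invariants
restrict from $F$ to $U$. Hence it remains to construct suitable automata and to
put $\xi_i=r(K_i(\A))$.
\end{emf}

\begin{emf}{\em Theorem~\ref{incomplete}.\/}
The automaton $\A_\infty$ has no complete runs. Apply
Propositions~\ref{curvesknots}, \ref{push} and~\ref{infinite}.
\end{emf}

\begin{emf}{\em Statement \textrm{II} of Theorem~\ref{number}.\/}
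Let $T$ be even, and write $\langle x\rangle=3x+1$. Take the automaton that
visits $\langle0\rangle$, then one of $\langle2j-1\rangle$, $\langle2j\rangle$
for $j=1,\dots,T$, and finishes at $\langle-1\rangle$. Its state records the
present site and the preceding one. With $d_\infty=2$ it has type $(T,0)$. So the
curves are equivalent and $N\geq2^{T-1}$.

There are at most four states at each of the $T+2$ levels, and edges join
consecutive levels. Placing the cables side by side in the order of levels gives
a projection with $O(T)$ double points and total curvature $O(T)$. The elements
$d(q)$ are realized by windings around the fiber, and $\sum|d(q)|=O(T)$. The
construction of $r$ in~\ref{defr} therefore adds $O(T)$ curls, and the curves
have $O(T)$ double points.
\end{emf}

\begin{emf}{\em The automaton of a Turing machine.\/}
Consider a one-tape Turing machine started on the empty tape, which may halt with
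the answer yes or no. Record its configuration at time $t$ as a word in the cells
$-t,\dots,t$, with an end marker on each side. The symbols record the position
and the state of the head, and show which cell has number $0$. Each symbol at
time $t+1$ is determined by three neighboring symbols at time $t$.

Write $\langle x,y\rangle=(3x+1,y)\in\Z^2$. Divide the sites
$\langle x,t+1\rangle$, $x\in\Z$, into equal blocks, one for each cell at time
$t$. A block contains one site for every symbol, two sites forming an auxiliary
cell with two possible symbols, and two spare sites.

To {\em write\/} a symbol in a cell is to visit the site of this symbol. To {\em
read\/} a cell is to guess a symbol and to visit the sites of all the other
symbols. If a cell has been written once and not yet read, a simple run stays
simple through the reading exactly when the guess is right.

The automaton begins at $\langle0,0\rangle$ and writes the configuration for
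$t=0$. It reads each configuration from one end marker to the other, beginning
where the writing ended, and meanwhile writes the next configuration. Whenever it
writes cell $0$, it also writes in the auxiliary cell of that block whether
$t=0$.

After writing a halting configuration it reads it only as far as cell $0$. It
then descends through the blocks of the cells number $0$. In each block it visits
one of the two spare sites, chosen freely, and reads the auxiliary cell. On
learning that $t=0$ it finishes at $\langle0,-1\rangle$ if the answer was no, and
at $\langle0,-2\rangle$ if it was yes. Just before finishing it visits
$\langle0,-3\rangle$ if this is needed to make the length even. Put
$d_\infty=(-1,1)$.

All this needs finite memory and steps of bounded size. We include in the state
the last step and the parity of the number of steps. This gives an automaton in
our sense, computable from the machine.

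Suppose that the machine halts at time $T-1$. A wrong guess makes the run
nonsimple during the same reading, so the only freedom in a complete simple run
is the choice of spare sites. For the answer no the type is $(T,0)$. For the
answer yes it is $(T,e)$ with $e=(0,-1)$, and
$e+d(\iota)=\langle0,-1\rangle\notin S$.
\end{emf}

\begin{emf}{\em Theorem~\ref{undecidable} and statement \textrm{I} of
Theorem~\ref{number}.\/}
By Propositions~\ref{curvesknots}, \ref{push} and~\ref{detect}, the curves of a
machine are inequivalent if it answers yes and equivalent if it answers no. These
two sets of machines are not separated by any decidable set, by the usual
diagonal argument. This proves Theorem~\ref{undecidable}.

If the answer is no, then $N(\xi_0,\xi_1)\geq2^{T-1}$. A computable upper bound
for $N$ in terms of the number of double points would give a computable bound for
$T$. One could then decide whether a machine answers no, which is impossible.
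\qed
\end{emf}

In the remaining sections $F$ is again $\R^2$ or $\R^2\setminus\{0\}$.

\subsection{Proof of Proposition~\ref{curvesknots}}\label{pfcurves}
A {\em curl\/} is a small loop with one double point. It is positive if it lies
on the left of the curve, so that it adds $2\pi$ to the rotation of the velocity.

\begin{lem}\label{local}
The following changes preserve the equivalence class of a curve.

a) Cancellation of two adjacent curls of opposite signs.

b) Two arcs run side by side in the same direction, and the right one has a
positive curl. The right arc is replaced by one that crosses the left arc, makes
the curl, and crosses back.

c) Both branches at a double point have a positive curl just before it. Both
curls are moved to just after it.
\end{lem}

\begin{proof}
a) Up to reflection, the two curls can be drawn by turning left through $3\pi/2$
and then right through $3\pi/2$. Add a slight wave to the arc. The angle of the
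velocity, as a real function, then takes small values of both signs and stays in
an interval of length less than $2\pi$. Deform it linearly to the angle function
of the wave alone. At each moment the positive speed functions that give the
required endpoints form a convex set, which is nonempty because of the wave. So
we can choose one continuously. At a direct self-tangency of this homotopy the
two angles are equal as real numbers, and the self-tangency is inessential.

b) Push the curl across the left arc. This takes one inverse self-tangency and
one triple point.

c) Draw the branches in nearly the same direction. Consider the picture in which
they cross three times, and each of the two bigons has a positive curl on its
left side. By b) either bigon can be removed. Removing the first leaves both
curls before the remaining double point. Removing the second leaves both after
it.
\end{proof}

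\begin{emf}\label{defr}{\em The curve $r(K)$.\/}
The curls below play the role of the arrows of~\cite{DM}. Write a generic knot as
$K=(\xi,\theta)$, where $\xi$ is a generic curve and $\theta:S^1\to S^1$. Let
$\alpha$ be the direction of the velocity of $\xi$. Call an isotopy {\em
vertical\/} if it changes only $\theta$.

At a double point of $\xi$ the two values of $\theta$ are distinct, and so are
those of $\alpha$. The space of ordered pairs of distinct points of $S^1$ is
connected, and its fundamental group is generated by the simultaneous rotation.
So a vertical isotopy makes $\theta=\alpha$ at all double points. Now
$\theta-\alpha$ has a degree on each edge of $\xi$. Insert that many curls, with
the sign of the degree, into the edge. The result is $r(K)$.

By a) and c) of Lemma~\ref{local} its class does not depend on the vertical
isotopy. It is constant under isotopies that keep $\xi$ generic, and
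$r(\vec\xi)=\xi$.

Draw a curl with $\alpha$ monotone, take its lift, and straighten the projection
through a cusp while keeping $\theta$ fixed. The two values of $\theta$ at the
shrinking double point differ by a nonzero angle less than $2\pi$. So this is an
isotopy. It replaces the curl by a full turn of $\theta-\alpha$. Hence the lift
of $r(K)$ is isotopic to $K$.
\end{emf}

\begin{emf}{\em Invariance of $r$.\/}
Equivalent curves plainly have equivalent lifts. It remains to follow $r$ through
the four kinds of events in a generic homotopy of knots. Near each event we may
apply a vertical isotopy.

{\em A crossing change.\/} Rotating the two coinciding values of $\theta$
together, arrange that $\theta=\alpha$ on the second branch. Arrange also that
$\theta-\alpha$ makes one positive turn on a short arc of the first branch around
the double point. The event slides this turn across the second branch. So $r$
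changes by moving a curl across that branch, which takes one triple point, one
inverse self-tangency and one direct self-tangency. Straightening the curl as
in~\ref{defr}, with its point of tangency kept on the second branch, identifies
the loops of this self-tangency with those of the crossing change. Thus an
inessential crossing change preserves the class of $r$.

The same description, applied at $d+1$ double points at once, proves the last
statement of the Proposition.

{\em A cusp of the projection.\/} Near the cusp $\theta$ is almost constant, so
a crossing change at the small loop is inessential. Using it if necessary, we
may assume that the event is the straightening of a curl from~\ref{defr}. This
does not change the class of $r$.

{\em A self-tangency of the projection.\/} If it is inverse, arrange
$\theta=\alpha$ on both branches. Then $r$ undergoes an inverse self-tangency. If
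it is direct, arrange $\theta=\alpha$ on the left branch. On the right branch let
$\theta-\alpha$ make one positive turn and be equal to $\pi$ at the point of
tangency. After the event the normalization of~\ref{defr} puts this turn between
the two new double points. This is change b) of Lemma~\ref{local}.

{\em A triple point of the projection.\/} If the three values of $\theta$ and the
three values of $\alpha$ have the same cyclic order, arrange $\theta=\alpha$ on
all three branches. Then $r$ passes through a triple point. Otherwise we first
modify the homotopy during a short time. Twist the projection of the third
branch, in a tiny disc, about the intersection point of the other two, and leave
$\theta$ unchanged. Choose the angle so that the cyclic orders agree at the
moment of the triple point. The modification is $C^0$-small and adds only
self-tangencies of the projection, which have been treated.
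\qed
\end{emf}

\subsection{Proof of Proposition~\ref{push}}\label{pfpush}
We say that a set $G$ of strands {\em kills\/} a pure braid if erasing $G$ leaves
the trivial braid. Put the strands in a row, and let $A_{ij}$ be the standard
generators. Let $e_G$ be the endomorphism that sends $A_{ij}$ to $1$ if
$\{i,j\}$ meets $G$, and fixes it otherwise. The $e_G$ are commuting idempotents,
and $G$ kills $\beta$ if and only if $e_G\beta=1$.

\begin{lem}[Cf.~\cite{FY,Stanford}]\label{kill}
Let disjoint sets $G_1,\dots,G_k$ each kill the braid $\beta$ in a box.

a) If all strands of $G_1\cup G_2$ have the same label, replacing $\beta$ by $1$
gives an equivalent knot.

b) If $k>2d$, this replacement preserves the Vassiliev invariants of order at
most $d$.
\end{lem}

\begin{proof}
a) Enlarge the configuration space of the disc by letting points of $G_1$
coincide with points of $G_2$. The new space fibers over the configuration space
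of the remaining points. The fiber is the product of the configuration spaces of
$G_1$ and of $G_2$ in the punctured disc. The base is aspherical, so the
fundamental group of each factor injects into the pure braid group obtained by
erasing the other set. Hence $\beta$ is contractible in the new space. A generic
contraction consists of crossing changes between $G_1$ and $G_2$, and these are
inessential.

b) In the group ring, $\beta-1=\prod_i(1-e_{G_i})\beta$. Let $I$ be the
augmentation ideal. Modulo $I^{d+1}$ the braid $\beta$ is a combination of
products of at most $d$ factors $A_{ij}^{\pm1}-1$. Each such product misses some
$G_i$, and so is annihilated by $1-e_{G_i}$. Since the $e_{G_i}$ preserve
$I^{d+1}$, we get $\beta-1\in I^{d+1}$. This ideal is spanned by the alternating
sums of resolutions of singular braids with at least $d+1$ double points.
\end{proof}

\begin{emf}\label{exchange}{\em Exchange of boxes.\/}
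Suppose that a cable leaves the top of a box with braid $\beta$ and next enters
the bottom of a box with braid $\tau$. The two boxes and a tube around the cable
between them form one box with braid $\beta\tau$. Here each braid is extended by
straight strands, and only the four strands of the cable are common to both.

Suppose that $\beta$ is killed by a set $G$ and $\tau$ by a disjoint set $G'$,
and that all strands of $G\cup G'$ have the same label. Both sets kill the
commutator of $\beta$ and $\tau$. By Lemma~\ref{kill} we may replace $\beta\tau$
by $\tau\beta$, and then separate the boxes again. They have changed places along
this cable, and their positions along other cables are as before. If one of the
braids is trivial, the exchange is an isotopy.
\end{emf}

\begin{emf}{\em Signals.\/}
Call a knot {\em prepared\/} if it contains disjoint boxes $B_q$ with the braids
$\tau_q$, and cables $c_q$, as follows. The cable $c_q$ begins at a place called
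its {\em entrance}. It passes upward through all $B_p$ with $p\to q$, then
through $B_q$, and ends in the two caps. Outside the boxes its four strands are
parallel. They have a common label, and~\ref{labels} holds. The rest of the knot
is arbitrary.

Let $q_1\to\dots\to q_m=q$ be a run. A {\em signal\/} of this run in a prepared
knot is a further box $B$, disjoint from the boxes and cables above, with a braid
$\beta$ and a chosen lift, such that:

a) The four strands of $c_q$ leave the top of $B$ at the entrance and have label
$v_m$.

b) The left pair of $c_q$ kills $\beta$. Moreover $\beta$ {\em keeps this pair
together}, that is, the two strands are the edges of a narrow band missed by all
other strands.

c) There are disjoint sets $G_0,\dots,G_{m-1}$ of other strands, each of which
kills $\beta$, and the strands of $G_i$ have label $v_i$.

To {\em remove\/} a signal is to replace its braid by $1$. The box $B_*$ is a
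signal in $K_1(\A)$ of the run of length one, and removing it gives $K_0(\A)$.
\end{emf}

Let $w$ be a function on equivalence classes of knots. Assume that $w$ has finite
order, or that there are finitely many simple runs. We show that removing any
signal from any prepared knot preserves $w$. This implies both statements of the
Proposition.

If two of $v_0,\dots,v_{m-1}$ coincide, apply a) of Lemma~\ref{kill}. If $w$ has
finite order and $m$ is large, apply b). So the claim holds for all large $m$,
and we use descending induction on $m$.

\begin{emf}{\em Moving a signal to the end of its cable.\/}
The braid $\tau_p$ is killed by the inner pair of $c_p$. By~\ref{labels}, in every
box $B_p$ that our lift of $c_q$ meets before $B_q$ this pair has label
$v_m-d(q)=v_{m-1}$. This is the label of $G_{m-1}$. So we can exchange $B$ with
all these boxes, and then unite it with $B_q$.

The united box contains $\beta\tau_q$ and is followed by the caps of $c_q$. By b)
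in the definition of a signal, inserting $\beta^{-1}$ just below the caps does
not change the isotopy class: retract the band of the left pair, and the rest of
$\beta^{-1}$ becomes trivial. Thus we may replace $\beta\tau_q$ by
\[
\beta\tau_q\beta^{-1}=\beta'\tau_q,\qquad
\beta'=\beta\tau_q\beta^{-1}\tau_q^{-1}.
\]
Separate the result into a lower box $B'$ with braid $\beta'$ and the box $B_q$.
The braid $\beta'$ is killed by each of $G_0,\dots,G_{m-1}$. It is also killed by
the inner pair $G_m$ of $c_q$, which has label $v_m$.

If $q$ is final, $\beta'$ is killed by the single strand of $B_q$ as well, and
this strand has label $v_{m+1}$. By hypothesis two of $v_0,\dots,v_{m+1}$
coincide. So Lemma~\ref{kill} removes $\beta'$.
\end{emf}

\begin{emf}{\em Passing it to the next cables.\/}
Otherwise let $q'_1,\dots,q'_k$ be the successors of $q$, and let
$P_1,\dots,P_k$ be the left pairs of their cables in $B'$. The braid $\beta'$
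keeps each $P_i$ together and is killed by their union. (If $k=0$, then
$\beta'=1$.)

Move $B'$ back along $c_q$ past all boxes $B_p$, using $G_{m-1}$ as before. Then
move it back along each $c_{q'_i}$ past all boxes $B_p$. This is possible because
the inner pairs in these boxes have label $v_m$, the label of $G_m$. Put the
entrances of $c_q$ and of the $c_{q'_i}$ at the top of $B'$. The knot is prepared
again.

Order the strands so that those of each $P_i$ are adjacent. Put
\[
\gamma_0=\beta',\qquad \gamma_i=e_{P_i}\gamma_{i-1},\qquad
\beta_i=\gamma_{i-1}\gamma_i^{-1}.
\]
Then $\gamma_k=1$ and $\beta'=\beta_1\cdots\beta_k$. The braid $\beta_i$ keeps
$P_i$ together and is killed by each of $P_i,G_0,\dots,G_m$. Cut $B'$ into $k$
boxes with these braids. The top one is a signal of the run extended by $q'_k$,
and by induction its removal preserves $w$. Then the next one is a signal of the
run extended by $q'_{k-1}$, and so on. Hence removing $\beta'$ preserves $w$.

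Finally, all operations above are isotopies when performed with $\beta=1$. So in
both cases the knot with $\beta'$ removed is isotopic to the original knot with
$\beta$ removed.
\qed
\end{emf}

\subsection{Proof of Proposition~\ref{detect}}\label{pfdetect}

\begin{emf}\label{milnor}{\em Milnor groups.\/}
The Milnor group $G(L)$ of a link $L\subset\R^3$ is the quotient of
$\pi_1(\R^3\setminus L)$ in which any two meridians of the same component
commute. We use the following results of~\cite{Milnor}.

a) A self-crossing change does not alter $G(L)$, the conjugacy classes of the
meridians, or the conjugacy class of a closed curve lying away from the change.
This is seen from the Wirtinger presentation, so it also holds for a locally
finite family of changes in a locally finite link.

b) Let $L$ be finite. Let $RF$ be the free group on generators $m_v$, one for
each component, divided by the relations that each $m_v$ commutes with its
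conjugates. It is nilpotent. The group $G(L)$ is the quotient of $RF$ by the
relators $[m_v,\lambda_v]$, where the $m_v$ represent meridians and the
$\lambda_v$ are words representing longitudes.

If all longitudes are trivial in $G(L)$, then $G(L)=RF$. Indeed, if the two groups
agree modulo the $k$-th terms of their lower central series, then the $\lambda_v$
lie in the $k$-th term, and the relators lie in the next one.

Let $\mathcal R$ be the ring of integer polynomials in noncommuting variables
$x_v$, modulo the monomials with a repeated variable. Then $m_v\mapsto1+x_v$
defines a homomorphism from $RF$ to the group of units of $\mathcal R$.
\end{emf}

For $Y\subset\pi$ let $L_i(Y)$ be the link of the lifts of $K_i(\A)$ with labels
in $Y$. A clasp is present in it only if both its bundles are. An equivalence of
the knots gives a link homotopy from $L_1(Y)$ to a translate of $L_0(Y)$, and we
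identify the translate with $L_0(Y)$.

Loops around bundles are taken counterclockwise as seen from above, and the
meridian is the loop around an upward strand. For a lifted cable $c$ let $u_c$ be
the loop around its left pair below its own box. Let $y_c$ be the loop around its
inner pair in its own box.

\begin{lem}\label{relations}
In the group of $L_i(Y)$, up to conjugation,
\begin{equation}\label{rec}
u_c=\mu h^{-1}\mu^{-1}h,\qquad y_c=k\nu^{-1}k^{-1}\nu .
\end{equation}
Here $\mu$ and $\nu$ are meridians of the component containing $c$. The element
$h$ is a product of conjugates of the loops around the bundles clasped with the
inner pair of $c$, one for each bundle. The element $k$ is such a product for the
bundles clasped with its left pair.
\end{lem}

\begin{proof}
Let $\mu_1,\dots,\mu_4$ be the loops around the four strands, joined to the base
point from behind. Passing a clasp upward conjugates the loops of either bundle
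by a conjugate of the loop around the other bundle. It does not change the loops
of the remaining strands of the cable. The exponent is the same for both bundles,
and we fix the handedness so that it is $+1$.

The cap at the top gives $\mu_1\cdot h\mu_2h^{-1}=1$. Hence
$u_c=\mu_1\mu_2=\mu_1h^{-1}\mu_1^{-1}h$. At the bottom $\mu_2\mu_3=1$, so
$y_c=k\mu_2k^{-1}\mu_2^{-1}$. It remains to note that strand $1$ goes up and
strand $2$ goes down.
\end{proof}

\begin{lem}\label{ribbon}
For finite $Y$ all $y_c$ are trivial in $G(L_0(Y))$, each component has a
longitude that is trivial there, and $G(L_0(Y))=RF$. Any lift of $K_0(\A)$ with
label outside $Y$ represents $1$ in this group.
\end{lem}

\begin{proof}
There are no starting clasps, so $k$ in~\eqref{rec} is a product of conjugates of
elements $y_{c'}$. By induction the $y_c$ lie in every term of the lower central
series, and so they are trivial.

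Perform each clasp by leading the band of $D$ bounded by the inner pair around
the other bundle. Then every lift of $K_0(\A)$ bounds an immersed disc whose
interior meets the lifts only where such bands pass through it. Hence the
longitude given by this disc is a product of conjugates of elements
$y_c^{\pm1}$. The same holds for the class of a lift with label outside $Y$. Now
use~\ref{milnor}.
\end{proof}

\begin{emf}{\em Expansion along runs.\/}
Suppose that the group of $L_i(Y)$ is mapped to the units of $\mathcal R$ so that
the meridians with label $v$ go to conjugates of $1+x_v$. By~\eqref{rec}, if $c$
has label $v$, then
\[
u_c-1=-[x_v,h-1]+\cdots,\qquad y_c-1=[x_v,k-1]+\cdots .
\]
Each omitted monomial contains $x_v$, the variables of a monomial of $h-1$
(respectively $k-1$), and at least one more variable. In the same sense, $h-1$
and $k-1$ are the sums of $g-1$ over the loops $g$ around the clasped bundles.

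Substitute these formulas into each other. The process stops because the ideal
generated by the $x_v$ is nilpotent. A sequence of cables with a repeated label
contributes zero, and so do the terms omitted along it.

Let $u$ be $u_c$ for the lift of $c_\iota$ with label $d(\iota)$. We get
\begin{equation}\label{u}
u-1=\sum(-1)^m[x_{v_1},[x_{v_2},\dots,[x_{v_m},x_{v_{m+1}}]\dots]]+\cdots .
\end{equation}
The sum is over the complete simple runs with $v_1,\dots,v_{m+1}\in Y$.

If the only starting clasp present is the one whose single strand has label $0$,
then for the lift $c$ of $c_q$ with label $v$ we get
\begin{equation}\label{y}
y_c-1=\sum[x_{v_m},[x_{v_{m-1}},\dots,[x_{v_1},x_0]\dots]]+\cdots .
\end{equation}
This sum is over the simple runs in $Y$ with $q_m=q$ and $v_m=v$. In both
formulas each omitted monomial contains all variables of one of the displayed
terms and at least one more.
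\end{emf}

\begin{emf}{\em Statement \textrm{I}.\/}
Put $Y=S\cup\{e\}$. A starting clasp joins labels $v$ and $v+d(\iota)$. For
$v\in S$ the second label has $\chi=2$, and for $v=e$ it is outside $Y$ by
hypothesis. So $L_1(Y)=L_0(Y)$, and the Milnor group of this link is $RF$.

The lift of $K_0(\A)$ with label $0$ represents $1$ in it. The lift of $K_1(\A)$
with label $0$ is a band sum of that curve with the loop $u^{\pm1}$, so it
represents a conjugate of $u^{\pm1}$. The $2^T$ displayed terms of~\eqref{u} are
nonzero, have the same degree, and involve different sets of variables. The
omitted terms have higher degree. Thus $u\neq1$. By a) of~\ref{milnor} the links
$L_0(Y\cup\{0\})$ and $L_1(Y\cup\{0\})$ are not link homotopic.
\end{emf}

\begin{emf}{\em Statement \textrm{II}.\/}
Put $Y=S\cup\{0\}$, and let $O$ be the component with label $0$. Suppose that $N$
inessential crossing changes connect the knots. The resulting link homotopy
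identifies $G(L_1(Y))$ with $G(L_0(Y))=RF$. In the spirit of Kirk's
invariant~\cite{Kirk}, we record the self-crossings of $O$ in a group ring.

Let $\Lambda$ be the commutative ring $\Z[x_v:v\in S]/(x_v^2)$. Map $\mathcal R$
to the $2\times2$ matrices over $\Lambda$ by
\[
x_v\mapsto\begin{pmatrix}x_v&0\\0&0\end{pmatrix}\quad(v\in S),\qquad
x_0\mapsto\begin{pmatrix}0&1\\0&0\end{pmatrix}.
\]
Let $\delta(g)$ be the upper right entry of the image of $g\in RF$. On the normal
closure of $m_0$ the function $\delta$ is additive. On a conjugate of a power of
$m_0$ its value has the form
\begin{equation}\label{rankone}
n\prod_{v\in S}(1+n_vx_v),\qquad n,n_v\in\Z .
\end{equation}

Let $\ell$ be any longitude of $O$ in $L_1(Y)$, and carry it along the homotopy as
a parallel curve. It crosses the link only near the self-crossings of $O$, twice
at each, and then it crosses $O$. At the end it is conjugate to a power of $m_0$,
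by Lemma~\ref{ribbon}. Hence $\delta(\ell)$ is a sum of at most $2N+1$
elements~\eqref{rankone}.

We now compute $\delta(\ell)$ directly. The component $O$ is the only one with
$\chi=0$, and none has $\chi=2$. So $O$ takes part only in one starting clasp and
in the clasps with the final cables of label $-d_\infty$. In each of them it is
the single strand and goes up. Perform these clasps by moving this strand. Then
$O$ is obtained from the boundary of a disc missing the other components by band
sums with loops around the bundles. So it has a longitude $\ell$ that is a product
of conjugates of $u^\varepsilon$ and of the $y_c^\varepsilon$ for these final
cables, with a common $\varepsilon=\pm1$.

The length $m$ of the complete simple runs is even. Therefore~\eqref{u}
and~\eqref{y} give
\[
\delta(\ell)=2\varepsilon\prod_{v\in X}x_v\prod_{j=1}^T(x_{a_j}+x_{b_j})
+(\text{terms of degree greater than }m).
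\]
For $I,J\subset\{1,\dots,T\}$ let $C_{IJ}$ be the coefficient in $\delta(\ell)$ of
\[
\prod_{v\in X}x_v\prod_{j\in I}x_{a_j}\prod_{j\in J}x_{b_j}.
\]
It is zero for $|I|+|J|<T$. For $|I|+|J|=T$ it is nonzero exactly when $J$ is the
complement of $I$. After reordering the columns the matrix $C$ is triangular with
nonzero diagonal, so it has rank $2^T$. Each element~\eqref{rankone} contributes
a matrix of rank at most one. Thus $2N+1\geq2^T$, and $N\geq2^{T-1}$.
\qed
\end{emf}

\subsection{Proof of Proposition~\ref{infinite}}\label{pfinfinite}
Here we use an infinite sublink. Let $Y=1+3\Z$ and $L=L_0(Y)=L_1(Y)$. The lift of
$K_0(\A_\infty)$ with label $0$ is contractible in $\R^3\setminus L$. The lift of
$K_1(\A_\infty)$ with label $0$ is freely homotopic to $u^{\pm1}$, where $u=u_c$
for the lift of $c_\iota$ with label $1$. By a) of~\ref{milnor} it suffices to
show that $u\neq1$ in $G(L)$.

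Let $\Lambda=\Z[x_v:v\in Y]/(x_v^2)$ and $t_v=1+x_v$, and let $V$ be a
$\Lambda$-module. For $z\in V$ let $t_v^{(z)}$ be the affine transformation
$w\mapsto z+t_v(w-z)$ of $V$. For fixed $v$ these transformations commute with
each other, because $x_v^2=0$. Their set is invariant under conjugation by all
$t_{v'}^{(z')}$. So a representation of the link group that sends the Wirtinger
generators with label $v$ to such transformations factors through $G(L)$.

Start with the Abelian representation that sends all meridians with label $v$ to
$t_v^{(0)}$, and keep it outside a thin neighborhood of the cables and boxes. For
each lifted cable $c$, with label $v$, choose $z_c\in V$. Below its own box send
the loops $\mu_1,\dots,\mu_4$ to
\[
t_v^{(0)},\qquad (t_v^{(z_c)})^{-1},\qquad t_v^{(z_c)},\qquad (t_v^{(0)})^{-1}.
\]
Then $\mu_2\mu_3$ and $\mu_1\mu_2\mu_3\mu_4$ go to $1$. So the assignment agrees
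with the Abelian representation along the cable and at its bottom. Since all $y_c$
go to $1$, it is unaffected by the clasps of the left pair. The loop $u_c$ goes to
the translation by $x_vz_c$.

Each cable $c$ has exactly one successor $c'$, and its label is $v+3$. In the box
of $c$ the inner pair is conjugated by a conjugate of $u_{c'}$. This adds to $z_c$
a unit multiple of $x_{v+3}z_{c'}$. The relations at the caps hold if the result
is zero. So we obtain a representation whenever
\begin{equation}\label{chain}
z_c=\epsilon_c\,x_{v+3}\,z_{c'}\qquad\text{for all }c.
\end{equation}
The units $\epsilon_c\in\Lambda$ are signed monomials in the $t_v^{\pm1}$,
determined by the base paths. They do not depend on $V$ or on the $z_c$.

Let $c_0$ be the lift of $c_\iota$ with label $1$, and put $c_{i+1}=c_i'$. Let $V$
be the direct limit of the sequence $\Lambda\to\Lambda\to\cdots$, in which the
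mapping from the $i$-th copy ($i\geq0$) is multiplication by
$\epsilon_{c_i}x_{3i+4}$. Let $z_{c_i}$ be the generator of the $i$-th copy. For
any other cable define $z_c$ by~\eqref{chain} if its iterated successors include
some $c_i$, and put $z_c=0$ if they do not. Then~\eqref{chain} holds for all
cables.

The loop $u$ acts as the translation by $x_1z_{c_0}$. In the $i$-th copy of
$\Lambda$ this element is a unit times $x_1x_4\cdots x_{3i+1}$, which is not zero.
So it is not zero in $V$, and $u\neq1$.
\qed

\begin{thebibliography}{99}

\bibitem{AKKRS} L.~Adleman, J.~Kari, L.~Kari, D.~Reishus and P.~Sos\'\i k,
{\em The undecidability of the infinite ribbon problem: implications for
computing by self-assembly}, SIAM J. Comput. {\bf 38} (2009), 2356--2381.

\bibitem{Arnold} V.~I.~Arnold, {\em Plane curves, their invariants, perestroikas
and classifications}, Adv. Soviet Math. {\bf 21} (1994), 33--91.

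\bibitem{AB} N.~Aubrun and N.~Bitar, {\em Domino snake problems on groups},
arXiv:2307.12655.

\bibitem{BarNatan} D.~Bar-Natan, {\em Vassiliev homotopy string link invariants},
J. Knot Theory Ramifications {\bf 4} (1995), 13--32.

\bibitem{CGM} S.~Chmutov, V.~Goryunov and H.~Murakami, {\em Regular Legendrian
knots and the HOMFLY polynomial of immersed plane curves}, Math. Ann. {\bf 317}
(2000), 389--413.

\bibitem{DM} M.~Dabkowski and M.~Mroczkowski, {\em KBSM of the product of a disk
with two holes and $S^1$}, Topology Appl. {\bf 156} (2009), 1831--1849.

\bibitem{FY} T.~Fleming and A.~Yasuhara, {\em Milnor's invariants and self
$C_k$-equivalence}, Proc. Amer. Math. Soc. {\bf 137} (2009), 761--770.

\bibitem{HL} N.~Habegger and X.-S.~Lin, {\em The classification of links up to
link-homotopy}, J. Amer. Math. Soc. {\bf 3} (1990), 389--419.

\bibitem{Habiro} K.~Habiro, {\em Claspers and finite type invariants of links},
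Geom. Topol. {\bf 4} (2000), 1--83.

\bibitem{Khovanov} M.~Khovanov, {\em Doodle groups}, Trans. Amer. Math. Soc.
{\bf 349} (1997), 2297--2315.

\bibitem{Kirk} P.~Kirk, {\em Link maps in the four sphere}, Lecture Notes in
Math. {\bf 1350}, Springer, 1988, 31--43.

\bibitem{KWY} N.~Kobayashi, K.~Wada and A.~Yasuhara, {\em Milnor invariants of
covering links}, arXiv:1603.05873.

\bibitem{Merkov} A.~B.~Merkov, {\em Vassiliev invariants classify plane curves
and doodles}, Sb. Math. {\bf 194} (2003), 1301--1330.

\bibitem{Milnor} J.~Milnor, {\em Link groups}, Ann. of Math. (2) {\bf 59} (1954),
177--195.

\bibitem{Nowik} T.~Nowik, {\em Complexity of plane and spherical curves}, Duke
Math. J. {\bf 148} (2009), 107--118.

\bibitem{Schneiderman} R.~Schneiderman, {\em Algebraic linking numbers of knots in
3-manifolds}, Algebr. Geom. Topol. {\bf 3} (2003), 921--968.

\bibitem{Stanford} T.~Stanford, {\em Braid commutators and Vassiliev invariants},
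Pacific J. Math. {\bf 174} (1996), 269--276.

\bibitem{Stees} R.~Stees, {\em Milnor's invariants for knots and links in closed
orientable 3-manifolds}, arXiv:2310.10918.

\bibitem{Tchernov} V.~Tchernov, {\em Arnold-type invariants of curves on
surfaces}, J. Knot Theory Ramifications {\bf 8} (1999), 71--97.

\end{thebibliography}

\end{document}
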